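\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}

\title{Exponential Volume Limits via Return Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed Riemannian manifold. Ben Ovadia and Rodriguez Hertz proved that an exponentially fast limit of the push-forwards of the volume is an SRB measure. We give a short proof, which needs neither Pesin charts nor neutralized entropy, and which treats ergodic and non-ergodic limits together.
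\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An invariant probability $\mu$ of a $C^{1+\beta}$ diffeomorphism $f$ is an \emph{SRB measure} if
\[
h_\mu(f)=\int\chi^u\,d\mu,
\]
where $\chi^u(x)$ is the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. Both sides may vanish. This formula is equivalent to the absolute continuity of the conditional measures of $\mu$ on unstable manifolds (\cite{LS,LY}, and \cite{Brown} for the $C^{1+\beta}$ case).

The usual way to look for such a measure is to iterate the volume and pass to a limit. This can fail. The point mass at the saddle of a figure-eight attractor describes the statistics of an open set of orbits, yet it has zero entropy and a positive exponent (see \cite{Young}). So some further information is needed. For example, Tsujii showed that an ergodic hyperbolic measure is SRB exactly when a positive volume of points are generic for it and share its exponents \cite{Tsujii}. Catsigeras, Cerminara and Enrich bounded the entropy of limit measures from below in the presence of a dominated splitting \cite{CCE}.

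Ben Ovadia and Rodriguez Hertz found that an exponential rate of convergence is enough by itself \cite{BORH}. See \cite{Mal} for a subsequent development. Their proof, the only one we know of, uses Pesin charts, the H\"older continuity of the unstable spaces on Pesin blocks, and two results of \cite{NLE}: a formula for the neutralized local entropy, and a Besicovitch-type lemma for exponential Bowen balls. Non-ergodic limits require a second argument, called entropy shadowing. The purpose of this note is to prove the theorem without any of these.

\subsection{Main result}\label{main}
Let $M$ be a closed Riemannian manifold of dimension $d$, let $m$ be its normalized volume, and let $f\in\mathrm{Diff}^{1+\beta}(M)$, $\beta\in(0,1]$. We write $\|\cdot\|_\alpha$ for the $\alpha$-H\"older norm.

\begin{theorem}[\cite{BORH}]\label{thm}
Let $\mu$ be a Borel probability on $M$. Suppose that there are $C,\gamma>0$ and $\alpha\in(0,1]$ such that for every $\alpha$-H\"older function $g$ and all $n,N\geq1$,
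\begin{equation}\label{hyp}
\left|\frac1N\sum_{k=n}^{n+N-1}m(g\circ f^k)-\mu(g)\right|\leq C\|g\|_\alpha\, e^{-\gamma\min\{n,N\}}.
\end{equation}
Then $\mu$ is $f$-invariant and $h_\mu(f)=\int\chi^u\,d\mu$.
\end{theorem}

Each of the notions of exponential convergence in \cite{BORH} implies \eqref{hyp}. The limit need not be ergodic, and it may have zero exponents. The further results of \cite{BORH}, on weak physicality and on uniqueness under a mixing hypothesis, are not discussed here.

The proof is by contradiction. If the formula fails, then on some invariant set the entropy is below a number $a$ while $\chi^u$ is above a number $b>a$. We consider the points which are exponentially close to a good part of this set at each of the times $0,\ell,\ldots,(p-1)\ell$, and we measure them in two ways.
\begin{enumerate}
\item In \S\ref{shadow} we show that they carry a definite share of the pushed volume at times comparable to $\ell$. The density of this pushed volume is at most $e^{c\ell}$, where $c$ does not depend on $p$.
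\item In \S\ref{volume} we show that their volume is $O(e^{-(b-a)p\ell})$. For large $p$ this contradicts (1).
\end{enumerate}

Besides the theorems of Lusin and Egorov, we quote the following classical facts about an $f$-invariant Borel probability $\mu$ (see \cite{ManeBook,VO}).
\begin{enumerate}
\item[(O)] \emph{Oseledets' theorem.} On an invariant Borel set of full measure there is a measurable invariant splitting $T_xM=E^u(x)\oplus E^{cs}(x)$ with the following behavior as $n\to\infty$. The least expansion of $d_xf^n$ on $E^u(x)$ grows exponentially, $\limsup\frac1n\log\|d_xf^n|_{E^{cs}(x)}\|\leq0$, and $\frac1n\log|\det d_xf^n|_{E^u(x)}|\to\chi^u(x)$.
\item[(R)] \emph{Ruelle's inequality.} $h_\mu(f)\leq\int\chi^u\,d\mu$.
\item[(S)] \emph{The Shannon--McMillan--Breiman theorem and the ergodic decomposition of entropy.} Let $h(x)$ be the entropy of the ergodic component of $x$. Then $\int h\,d\mu=h_\mu(f)$. If $\PP$ is a countable partition with finite entropy and $\PP^\ell:=\bigvee_{t=0}^{\ell-1}f^{-t}\PP$, then $\lim_\ell\frac{-1}{\ell}\log\mu(\PP^\ell(x))\leq h(x)$ for $\mu$-a.e.\ $x$.
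\item[(K)] \emph{Kac's lemma.} For a probability-preserving map, the first return time to a measurable set is integrable over that set.
\end{enumerate}

The outline is taken from \cite{BORH}: cut the orbit into boundedly many blocks, apply \eqref{hyp} to a Lipschitz cut-off, and compare the number of concatenated blocks with their volume. The geometry comes from Ma\~n\'e's proof of Pesin's formula \cite{Mane}. From there we take the use of radii which are exponentially small in a return time, the associated partition of finite entropy, and the estimate of volume along graphs. Joining orbit segments at visits to a good compact set is also familiar from \cite{Katok}.

Two observations make the proof short. First, Ma\~n\'e's volume estimate holds for arbitrary chains of return segments, and his partition supplies few enough of these chains to cover a whole neighborhood of the good set. This replaces the charts and the results of \cite{NLE}. Second, a cut-off which is $L^1$-close to an invariant set is almost invariant. This replaces entropy shadowing.

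\tableofcontents

\section{Points shadowed by good points}\label{shadow}

\subsection{Choice of parameters}\label{parameters}
Embed $M$ smoothly in some $\R^D$. From now on distances, norms and determinants are Euclidean, and $B(x,r)$ is the closed Euclidean ball. This changes distances in $M$ by a bounded factor and does not affect the exponents. Let $\HH^k$ be the $k$-dimensional Hausdorff measure, normalized to be the Lebesgue measure on $k$-planes. Note that $m$ is bounded by a multiple of $\HH^d|_M$.

Set $\nu_n:=\frac1n\sum_{k=n}^{2n-1}m\circ f^{-k}$. After enlarging $C$, \eqref{hyp} gives for every Lipschitz function $g$
\begin{equation}\label{conv}
|\nu_n(g\circ f^j)-\mu(g)|\leq C\big(\|g\|_\infty+\Lip(g)\big)e^{-\gamma n}\qquad(n\geq1,\ j\geq0).
\end{equation}
In particular $\mu(g)=\lim_n\nu_n(g\circ f)=\mu(g\circ f)$, so $\mu$ is invariant.

Extend $f$ to a compactly supported $C^{1+\beta}$ map of $\R^D$ which, near $M$, is the nearest-point projection onto $M$ followed by $f$. Then $d_xf$ vanishes on $(T_xM)^\perp$ for $x\in M$. Preimages will always be taken inside $M$. Let $\Lambda\geq1$ bound both $\Lip(f)$ and the $\beta$-H\"older constant of $df$. By the chain rule, the $\beta$-H\"older constant of $df^n$ is at most $n\Lambda^{2n}$. Hence we can fix $A\geq1$ so large that for all $n\geq1$,
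\begin{equation}\label{crude}
\Lip(f^n)\leq e^{(A-1)n},\qquad \nu_n\leq e^{2An}m,
\end{equation}
and $\|d_yf^n-d_xf^n\|\leq1$ whenever $|y-x|\leq e^{-An}$. By the mean value inequality,
\begin{equation}\label{linear}
|f^n(y)-f^n(z)-d_xf^n(y-z)|\leq|y-z|\qquad\text{for all }y,z\in B(x,e^{-An}).
\end{equation}

By (R), it is enough to rule out the inequality $h_\mu(f)<\int\chi^u\,d\mu$. \emph{We assume this inequality from now on}, and make the following choices in order.

\begin{enumerate}
\item By (S), $h<\chi^u$ on a set of positive measure. So there are $0<a<b$ and $u\geq1$ for which the invariant set
\[
Z:=\{x\text{ as in (O)}:\ h(x)<a,\ \chi^u(x)>b,\ \dim E^u(x)=u\}
\]
has positive measure. For $x\in Z$ put $F(x):=E^{cs}(x)\oplus(T_xM)^\perp$, and let $\Pi_x$ be the projection of $\R^D$ onto $E^u(x)$ along $F(x)$.

\item Fix integers $q>3A/\gamma$ and $p>2Aq/(b-a)$.

\item By (O), at every $x\in Z$ the two quantities
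\[
\big(1+\|d_xf^n|_{F(x)}\|\big)\,\big\|(d_xf^n|_{E^u(x)})^{-1}\big\|\qquad\text{and}\qquad e^{bn}\,|\det d_xf^n|_{E^u(x)}|^{-1}
\]
tend to $0$. By Egorov and Lusin, there is a compact set $K\subseteq Z$ with $\mu(Z\setminus K)\leq\frac{\mu(Z)}{8p}$ on which both limits are uniform and $x\mapsto\Pi_x$ is continuous. Put $\kappa:=1+\max_{x\in K}\|\mathrm{Id}-\Pi_x\|$.

\item Fix $L\in\N$ so large that the following hold for all $x\in K$ and $n\geq L$:
\begin{enumerate}
\item[(L1)] $|d_xf^nv|\geq16\kappa\big(1+\|d_xf^n|_{F(x)}\|\big)|v|$ for $v\in E^u(x)$;
\item[(L2)] $|\det d_xf^n|_{E^u(x)}|\geq4^ue^{bn}$;
\item[(L3)] $\|\Pi_x-\Pi_{x'}\|\leq\frac14$ for $x'\in K\cap B(x,2e^{-L})$;
\item[(L4)] for $y,z\in M\cap B(x,e^{-L})$, the component of $y-z$ normal to $T_xM$ has norm at most $\frac12|y-z|$.
\end{enumerate}

\item For $x\in K$ let $\tau(x):=\inf\{n\in\{L,2L,\ldots\}:f^n(x)\in K\}$. By (K) applied to $f^L$, $\int_K\tau\,d\mu<\infty$. Using a grid, cut each set $\{\tau=n\}$ into $O(e^{ADn})$ Borel pieces of diameter at most $\frac12e^{-An}$. Let $\PP$ be the partition of $M$ into all these pieces and one remaining atom. Since $-t\log t\leq nt+e^{-n}$ for $t\in[0,1]$,
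\[
H_\mu(\PP)\leq O(1)+\sum_n\big((AD+1)\,n\,\mu(\{\tau=n\})+e^{-n}\big)<\infty.
\]
\end{enumerate}

Only one parameter is still free. It is the block length $\ell$, which tends to infinity along the multiples of $L$.

\subsection{The shadowed points have definite mass}

\begin{definition}
The set of \emph{good points}, its neighborhood, and the set of \emph{shadowed points} are
\begin{gather*}
G_\ell:=\{x\in K\cap f^{-\ell}[K]:\ \mu(\PP^\ell(x))\geq e^{-a\ell}\},\\
U_\ell:=\{y\in M:\ \dist(y,G_\ell)<e^{-2A\ell}\},\qquad
\mathcal S_\ell:=\bigcap_{j=0}^{p-1}f^{-j\ell}[U_\ell].
\end{gather*}
\end{definition}

\begin{prop}\label{mass}
$\liminf_\ell\nu_{q\ell}(\mathcal S_\ell)\geq\frac12\mu(Z)$.
\end{prop}

\begin{proof}
By (S) and the invariance of $Z$, we have $\limsup_\ell\mu(Z\setminus G_\ell)\leq2\mu(Z\setminus K)\leq\frac{\mu(Z)}{4p}$. In particular $G_\ell\neq\varnothing$ for large $\ell$. Define on $M$
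\[
\phi:=\max\{0,\,1-e^{2A\ell}\dist(\cdot,G_\ell)\},\qquad\psi:=|\phi\circ f^\ell-\phi|,\qquad\delta_\ell:=\|\phi-\mathbf 1_Z\|_{L^1(\mu)}.
\]
Since $\mathbf 1_{G_\ell}\leq\phi\leq\mathbf 1_{U_\ell}$, we have $\delta_\ell\leq\mu(Z\setminus G_\ell)+\mu(U_\ell\setminus K)$. The last term tends to $0$, because $K$ is compact and $U_\ell$ lies in its $e^{-2A\ell}$-neighborhood. Thus $\limsup_\ell\delta_\ell\leq\frac{\mu(Z)}{4p}$. Moreover $\mu(\phi)\geq\mu(Z)-\delta_\ell$, and $\mu(\psi)\leq2\delta_\ell$ because $Z$ and $\mu$ are invariant.

By telescoping,
\[
\mathbf 1_{\mathcal S_\ell}\geq\min_{0\leq j<p}\phi\circ f^{j\ell}\geq\phi-\sum_{j=0}^{p-2}\psi\circ f^{j\ell}.
\]
The functions $\phi$ and $\psi$ take values in $[0,1]$, and are $2e^{3A\ell}$-Lipschitz by \eqref{crude}. Integrating against $\nu_{q\ell}$ and applying \eqref{conv} to each term, we get
\[
\nu_{q\ell}(\mathcal S_\ell)\geq\mu(Z)-2p\,\delta_\ell-3Cp\,e^{(3A-\gamma q)\ell}.
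\]
The proposition follows, since $\gamma q>3A$.
\end{proof}

\section{The volume of the shadowed points}\label{volume}

\subsection{Chains of returns}

\begin{definition}
A \emph{link} is a pair $(x,n)$ with $n\geq L$ and $x,f^n(x)\in K$. A \emph{chain} is any finite sequence of links $\omega=((x_1,n_1),\ldots,(x_s,n_s))$. Put $t_i:=\sum_{j<i}n_j$ and $|\omega|:=t_{s+1}$. The set of points which follow $\omega$ is
\[
[\omega]:=\{y\in M:\ f^{t_i}(y)\in B(x_i,e^{-An_i})\text{ for }1\leq i\leq s\}.
\]
\end{definition}

Chains can be concatenated freely, and $[\omega\omega']=[\omega]\cap f^{-|\omega|}[\omega']$.

For $x\in K$, call a set $S\subseteq M$ \emph{$x$-horizontal} if $|v-\Pi_xv|\leq\frac12|v|$ for every $v=y-z$ with $y,z\in S$. In that case $\frac12|v|\leq|\Pi_xv|\leq\frac32|v|$. A $2$-Lipschitz map multiplies $\HH^u$ by at most $2^u$, and $\Pi_x[S]$ lies in a $u$-plane and has diameter at most $\frac32\operatorname{diam}M$. Therefore
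\begin{equation}\label{bounded}
\HH^u(S)\leq2^u\,\HH^u(\Pi_x[S])\leq C_1,
\end{equation}
where $C_1$ does not depend on $S$ or $x$.

\begin{lemma}\label{link}
Let $(x,n)$ be a link, and let $S\subseteq B(x,e^{-An})$ be $x$-horizontal. Then $f^n[S]$ is $x'$-horizontal for every $x'\in K\cap B(f^n(x),2e^{-L})$, and $\HH^u(f^n[S])\geq e^{bn}\HH^u(S)$.
\end{lemma}

\begin{proof}
Given $y,z\in S$, put $v:=y-z$, $v':=f^n(y)-f^n(z)$, and $w:=d_xf^n\Pi_xv\in E^u(f^n(x))$. By \eqref{linear}, the bound $|v|\leq2|\Pi_xv|$, and (L1),
\[
|v'-w|\leq|v|+|d_xf^n(v-\Pi_xv)|\leq2\big(1+\|d_xf^n|_{F(x)}\|\big)|\Pi_xv|\leq\frac{|w|}{8\kappa}.
\]
Hence $|w|\leq2|v'|$, and
\[
|v'-\Pi_{f^n(x)}v'|=|(\mathrm{Id}-\Pi_{f^n(x)})(v'-w)|\leq\tfrac18|w|\leq\tfrac14|v'|.
\]
Together with (L3), this proves the first assertion.

The inequality $|w|\leq2|v'|$ also says that the map $f^n(y)\mapsto d_xf^n\Pi_xy$ is $2$-Lipschitz on $f^n[S]$. So by (L2) and \eqref{bounded},
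\[
2^u\,\HH^u(f^n[S])\geq|\det d_xf^n|_{E^u(x)}|\cdot\HH^u(\Pi_x[S])\geq4^ue^{bn}\cdot2^{-u}\,\HH^u(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{chain}
There is a constant $C_2$ such that $m([\omega])\leq C_2e^{-b|\omega|}$ for every chain $\omega$.
\end{lemma}

\begin{proof}
We may assume that $[\omega]$ contains a point $y$. For $i<s$, comparing $f^{n_i}(x_i)$ and $x_{i+1}$ with $f^{t_{i+1}}(y)$ and using \eqref{crude} gives
\[
|f^{n_i}(x_i)-x_{i+1}|\leq e^{(A-1)n_i}e^{-An_i}+e^{-An_{i+1}}\leq2e^{-L}.
\]
So if $S\subseteq[\omega]$ is $x_1$-horizontal, Lemma \ref{link} applies to the links one after the other. It shows that $f^{|\omega|}[S]$ is $f^{n_s}(x_s)$-horizontal and that $\HH^u(f^{|\omega|}[S])\geq e^{b|\omega|}\HH^u(S)$. By \eqref{bounded},
\begin{equation}\label{slice}
\HH^u(S)\leq C_1e^{-b|\omega|}.
\end{equation}

It remains to slice $[\omega]$ into such sets. Let $P$ be the orthogonal projection onto $T_{x_1}M$, and let $V\subseteq T_{x_1}M$ be a translate of $E^u(x_1)$. If $v$ is the difference of two points of $S_V:=[\omega]\cap P^{-1}[V]$, then $Pv\in E^u(x_1)$, so $\Pi_{x_1}v=Pv$. Since $[\omega]\subseteq B(x_1,e^{-L})$, (L4) shows that $S_V$ is $x_1$-horizontal.

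By \eqref{slice}, the compact set $P[\omega]$ therefore meets each $V$ in a set of $\HH^u$-measure at most $C_1e^{-b|\omega|}$. It also lies in a ball of radius $1$, so Fubini's theorem gives $\HH^d(P[\omega])=O(e^{-b|\omega|})$, uniformly in $\omega$. Finally, (L4) shows that $P|_{[\omega]}$ has a $2$-Lipschitz inverse, whence $\HH^d([\omega])\leq2^d\HH^d(P[\omega])$.
\end{proof}

\subsection{A cover by chains, and the entropy formula}

\begin{lemma}\label{cover}
$U_\ell$ is covered by at most $e^{a\ell}$ sets $[\omega]$ with $|\omega|=\ell$.
\end{lemma}

\begin{proof}
An atom of $\PP^\ell$ which meets $G_\ell$ has measure at least $e^{-a\ell}$, so there are at most $e^{a\ell}$ such atoms. Choose a point $x\in G_\ell$ in each of them. Let $0=t_1<\cdots<t_{s+1}=\ell$ be the multiples of $L$ in $[0,\ell]$ at which the orbit of $x$ is in $K$. Then $n_i:=t_{i+1}-t_i=\tau(f^{t_i}(x))$, and the links $(f^{t_i}(x),n_i)$, $1\leq i\leq s$, form a chain $\omega_x$ with $|\omega_x|=\ell$.

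Given $y\in U_\ell$, take $x'\in G_\ell$ with $|y-x'|<e^{-2A\ell}$, and let $x$ be the point chosen in $\PP^\ell(x')$. For $i\leq s$, the points $f^{t_i}(x')$ and $f^{t_i}(x)$ lie in one atom of $\PP$, whose diameter is at most $\frac12e^{-An_i}$. By \eqref{crude}, and since $n_i\leq\ell$,
\[
|f^{t_i}(y)-f^{t_i}(x)|\leq e^{(A-1)\ell}e^{-2A\ell}+\tfrac12e^{-An_i}\leq e^{-An_i}.
\]
Thus $y\in[\omega_x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Concatenating $p$ chains from Lemma \ref{cover} in all possible ways, we cover $\mathcal S_\ell$ by at most $e^{ap\ell}$ sets $[\omega]$ with $|\omega|=p\ell$. By \eqref{crude}, Lemma \ref{chain} and the choice of $p$,
\[
\nu_{q\ell}(\mathcal S_\ell)\leq e^{2Aq\ell}\,m(\mathcal S_\ell)\leq C_2\,e^{(2Aq-(b-a)p)\ell}\xrightarrow[\ell\to\infty]{}0.
\]
This contradicts Proposition \ref{mass}. Hence $h_\mu(f)=\int\chi^u\,d\mu$.
\end{proof}

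\noindent\textbf{Remark:} The measures $\nu_n$ entered only through \eqref{conv} and the bound $\nu_n\leq e^{2An}m$, and $A$ may be taken as large as we like. So $\mu$ is an SRB measure whenever \eqref{conv} holds for some probabilities $\nu_n\leq e^{O(n)}m$. For instance, $m$ may be replaced in \eqref{hyp} by the normalized volume of any set of positive volume, such as a trapping region.

\begin{thebibliography}{BORH23b}

\bibitem[BORH23a]{BORH}
S.~Ben Ovadia and F.~Rodriguez Hertz.
\newblock Exponential volume limits.
\newblock arXiv:2308.03910. Also circulated as \emph{Exponentially fast volume limits}.

\bibitem[BORH23b]{NLE}
S.~Ben Ovadia and F.~Rodriguez Hertz.
\newblock Neutralized local entropy and dimension bounds for invariant measures.
\newblock arXiv:2302.10874.

\bibitem[Bro22]{Brown}
A.~Brown.
\newblock Smoothness of stable holonomies inside center-stable manifolds.
\newblock {\em Ergodic Theory Dynam. Systems}, 42:3593--3618, 2022.

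\bibitem[CCE15]{CCE}
E.~Catsigeras, M.~Cerminara, and H.~Enrich.
\newblock The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting.
\newblock {\em Ergodic Theory Dynam. Systems}, 35:737--761, 2015.

\bibitem[Kat80]{Katok}
A.~Katok.
\newblock Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
\newblock {\em Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem[LS82]{LS}
F.~Ledrappier and J.-M. Strelcyn.
\newblock A proof of the estimation from below in Pesin's entropy formula.
\newblock {\em Ergodic Theory Dynam. Systems}, 2:203--219, 1982.

\bibitem[LY85]{LY}
F.~Ledrappier and L.-S. Young.
\newblock The metric entropy of diffeomorphisms. I.
\newblock {\em Ann. of Math. (2)}, 122:509--539, 1985.

\bibitem[Mal25]{Mal}
A.~Maldonado.
\newblock Exponentially mixing SRB measures are Bernoulli.
\newblock arXiv:2504.04044.

\bibitem[Ma\~n81]{Mane}
R.~Ma\~n\'e.
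\newblock A proof of Pesin's formula.
\newblock {\em Ergodic Theory Dynam. Systems}, 1:95--102, 1981. Errata, 3:159--160, 1983.

\bibitem[Ma\~n87]{ManeBook}
R.~Ma\~n\'e.
\newblock {\em Ergodic Theory and Differentiable Dynamics}.
\newblock Springer, 1987.

\bibitem[Tsu91]{Tsujii}
M.~Tsujii.
\newblock Regular points for ergodic Sina\u{\i} measures.
\newblock {\em Trans. Amer. Math. Soc.}, 328:747--766, 1991.

\bibitem[VO16]{VO}
M.~Viana and K.~Oliveira.
\newblock {\em Foundations of Ergodic Theory}.
\newblock Cambridge University Press, 2016.

\bibitem[You02]{Young}
L.-S. Young.
\newblock What are SRB measures, and which dynamical systems have them?
\newblock {\em J. Statist. Phys.}, 108:733--754, 2002.

\end{thebibliography}

\end{document}
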